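\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\pO}{\partial\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal boundary control of a steadily self-propelled body:\\
a short proof of the first order conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
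A rigid body $\cS\subset\R^3$ propels itself steadily through a Navier-Stokes liquid, with a small prescribed velocity $V(x)=\xi+\omega\times x$, by means of a localized or tangential boundary velocity. Hishida, Silvestre and Takahashi found the first order conditions satisfied by the boundary controls that minimize the drag. We give a short proof of their theorem in unweighted Sobolev spaces. It rests on an $L^2$-estimate for linearized flows with zero net force, which follows from the energy identity applied on spherical shells in frequency. We also prove that the state and adjoint systems are well posed, that optimal controls exist, and that the control-to-state mapping is smooth. No pointwise decay estimate is needed, and all constants are uniform for small $\xi$ and $\omega$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a rigid body move through a viscous incompressible liquid that fills the rest of space. No external force or torque acts, and the motion is driven by a thrust velocity $b$ on the surface of the body. In a frame attached to the body, a steady motion of this kind is governed by
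\begin{gather}
-\div\sigma(v,p)+(v-V)\cdot\nabla v+\omega\times v=0,\qquad \div v=0\quad\text{in }\Omega,\label{ns1}\\
v=V+b\quad\text{on }\pO,\qquad \lim_{|x|\to\infty}v(x)=0,\label{ns2}\\
m\,\xi\times\omega+\int_{\pO}\big[-\sigma(v,p)n+(b\cdot n)(b+V+\omega\times x)\big]\,d\gamma=0,\label{ns3}\\
(I\omega)\times\omega+\int_{\pO}x\times\big[-\sigma(v,p)n+(b\cdot n)(b+V+\omega\times x)\big]\,d\gamma=0.\label{ns4}
\end{gather}
Here the body $\cS$ is compact, $\Omega=\R^3\setminus\cS$ is a connected exterior domain of class $C^3$, and the unit normal $n$ points out of $\Omega$. The velocity of the body is $V(x)=\xi+\omega\times x$. The liquid has velocity $v$, pressure $p$ and stress $\sigma(v,p)=2D(v)-p\,\mathbb I_3$, where $D(v)$ is the symmetric part of $\nabla v$. The densities and the viscosity are equal to $1$, and
\[
\int_\cS x\,dx=0,\qquad m=\int_\cS dx,\qquad I=\int_\cS(|x|^2\mathbb I_3-x\otimes x)\,dx.
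\]
Given $V$, one looks for a thrust velocity that minimizes the drag functional
\begin{equation}\label{drag}
W(v,p)=\int_{\pO}v\cdot\sigma(v,p)n\,d\gamma .
\end{equation}

The model derives from the work of Galdi \cite{G99}, in which $b$ is given and $V$ is unknown; see \cite{NRS1,NRS2} for recent results on that problem. Hishida, Silvestre and Takahashi showed in \cite{HST1} that every small $V$ is produced by a thrust from a six-dimensional space of localized or tangential fields. In \cite{HST2} they wrote $b=v_*+c$, with a free control $v_*$ and a corrector $c$ in that space, and minimized \eqref{drag} over a small ball of controls. Their main result, \cite[Theorem 7.5]{HST2}, is a variational inequality for the minimizers in terms of an adjoint system. Our aim is to give a simpler proof of it (Theorem \ref{main} below).

The difficulty lies at infinity. The coefficient $V$ is unbounded, and the state and its derivative have to lie in $L^2(\Omega)$ in order to be paired with the adjoint equation. The proof in \cite{HST2}, the only one we know, constructs the state from anisotropic pointwise estimates for the rotating Oseen system and takes its square integrability from \cite{HST1}. It then derives an $L^2$-estimate with weighted data from an explicit Fourier representation, treating $\omega=0$ and $\omega\ne0$ separately. This estimate is used to prove the convergence of difference quotients, and finally a Lagrangian is differentiated.

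We use the absence of net force from the start. The operator $u\mapsto\omega\times u-V\cdot\nabla u$ is skew-symmetric and commutes with radial Fourier multipliers, so it drops out of the energy estimate in every homogeneous Sobolev norm. It follows that a linearized flow with body force $\div F$ and zero net force lies in $L^2$ as soon as $F\in W^{1,2}\cap L^{6/5}$. The tensor $F=-v\otimes v$ has this property for every $v\in W^{2,2}$. Thus the state system is a quadratic fixed point equation in $W^{2,2}(\Omega)$, the implicit function theorem applies to it, and one reciprocity formula gives the derivative of the drag.

From the theory of viscous flow we quote only classical facts on the Stokes system in bounded domains. No result of \cite{HST1,HST2} is used, but several ideas are borrowed. The correctors and their determination by reciprocity come from \cite{G99,HST1}. The adjoint system, and the treatment of the flux and the pressure in Proposition \ref{dirichlet}, follow \cite{HST2}. The commutation of the rotation terms with the Laplacian is a standard tool, see \cite{H} and \cite[Chapter VIII]{G}. In the whole space, steady flows with finite kinetic energy or fast decay have been obtained from suitable conditions on the force in \cite{BS,BKK,S}.

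Section \ref{sec2} contains the linear theory and Section \ref{sec3} the $L^2$-estimate. The state is constructed in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} treat the existence of minimizers and the smoothness of the state. The adjoint system and the main theorem are in Section \ref{sec7}.

\section{Notation and the generalized Oseen system}\label{sec2}

We write $(a\otimes b)_{ij}=a_ib_j$, $(\nabla u)_{ij}=\partial_ju_i$ and $(\div F)_i=\sum_j\partial_jF_{ij}$. The norms of $L^q(A)$ and $W^{k,2}(A)$ are $\|\cdot\|_{q,A}$ and $\|\cdot\|_{k,2,A}$, and $A$ is omitted when $A=\Omega$. The norm of $W^{3/2,2}(\pO)$ is $\|\cdot\|_{\pO}$, and $\perp$ refers to $L^2(\pO)$. The space of rigid velocities $\ell+k\times x$ is denoted by $\cR$ and carries a fixed norm $\|\cdot\|$. We always assume $|\xi|,|\omega|\leq1$. Constants depend only on $\Omega$ and on the function $\chi$ of Section \ref{sec4}. We set
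\[
X=\{u\in L^6(\Omega)\,;\ \nabla u\in W^{1,2}(\Omega),\ \div u=0\},\qquad \|u\|_X=\|u\|_6+\|\nabla u\|_{1,2}.
\]
Since $X\subset W^{1,6}(\Omega)$, its elements tend to zero at infinity and satisfy $\|u\|_\infty\leq C\|u\|_X$.

Let $B_r=\{|x|<r\}$ and $\Omega_r=\Omega\cap B_r$, and fix $\rho$ with $\cS\subset B_\rho$. Besides de Rham's theorem, we use the following classical results, see \cite[Chapters III and IV]{G}.
\begin{itemize}
\item[(S1)] If $g\in W^{3/2,2}(\pO)$ and $\int_{\pO}g\cdot n\,d\gamma=0$, then $g$ is the trace of a solenoidal field $\widetilde g$ that vanishes outside $B_\rho$ and satisfies $\|\widetilde g\|_{1,2}\leq C\|g\|_{\pO}$.
\item[(S2)] Let $j\in\{0,1\}$. If $u\in W^{1,2}(\Omega_{2\rho})$ is solenoidal, has trace $g$ on $\pO$, and solves $-\Delta u+\nabla q=f$ in the sense of distributions, then, whenever the right-hand side is finite,
\[
\|u\|_{j+2,2,\Omega_\rho}+\|\nabla q\|_{j,2,\Omega_\rho}\leq C\big(\|f\|_{j,2,\Omega_{2\rho}}+\|g\|_{j+3/2,2,\pO}+\|u\|_{1,2,\Omega_{2\rho}}\big).
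\]
\end{itemize}

On $\R^3$ we use $\dot H^1=\{u\in L^6(\R^3);\ \nabla u\in L^2(\R^3)\}$. For distributions with locally integrable Fourier transform, which include the elements of $\dot H^1$, we put
\[
|f|_s=\big\||\zeta|^s\widehat f\,\big\|_{2,\R^3}\in[0,\infty],\qquad \langle f,u\rangle=\int_{\R^3}\widehat f\cdot\overline{\widehat u}\,d\zeta\quad\text{if }|f|_{-1},|u|_1<\infty.
\]
The Sobolev inequality gives, by duality, $|f|_{-1}\leq C\|f\|_{6/5,\R^3}$.

The operator
\[
Lu=\omega\times u-V\cdot\nabla u
\]
generates the action on vector fields of the group of rigid motions with velocity $V$. Hence $L$ commutes with $\curl$ and with convolution by radial Schwartz functions, and $\div Lu=-V\cdot\nabla\div u$. Moreover,
\begin{equation}\label{skew}
Lw\cdot u+Lu\cdot w=-\div\big((u\cdot w)V\big).
\end{equation}

\begin{lemma}\label{whole}
Let $u,w\in\dot H^1$.
\begin{enumerate}
\item If $|Lu|_{-1}$ and $|Lw|_{-1}$ are finite, then $\langle Lw,u\rangle+\langle Lu,w\rangle=0$.
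\item If $-\Delta w+Lw+\nabla r=f\in L^2(\R^3)$ for some distribution $r$, then
\begin{equation}\label{allnorms}
|w|_{s+2}^2\leq|f|_s^2+|\div w|_{s+1}^2\qquad\text{for every }s\in\R .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If two smooth fields and their images under $L$ belong to $L^2(\R^3)$, then the integral of \eqref{skew} vanishes for these fields. To see this, multiply by a cut-off function $\psi_j(x)=\psi(x/j)$ and let $j\to\infty$, noting that $V\cdot\nabla\psi_j$ is uniformly bounded and tends to zero pointwise.

Let $K$ be the Fourier multiplier with a real radial symbol $k\in C_0^\infty(\R^3\setminus\{0\})$. It commutes with $L$. Applying the above to $Ku$ and $Kw$, and letting $k$ increase to $1$, we get the first assertion.

For the second, $\eta=K\curl w$ is solenoidal, lies in $L^2$ with all its derivatives, and solves $-\Delta\eta+L\eta=\curl Kf$. Thus $L\eta\in L^2$ and $\int L\eta\cdot\eta\,dx=0$, so that
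\[
|\eta|_1^2=\int_{\R^3}Kf\cdot\curl\eta\,dx\leq|Kf|_0\,|\eta|_1 .
\]
Hence $|K\curl w|_1\leq|Kf|_0$. Letting $k\geq0$ increase to $|\zeta|^s$ gives $|\curl w|_{s+1}\leq|f|_s$. Finally, $|w|_{s+2}^2=|\curl w|_{s+1}^2+|\div w|_{s+1}^2$.
\end{proof}

For $F,G\in W^{1,2}(\Omega)$ we consider the generalized Oseen system and its formal adjoint,
\begin{align}
-\div\sigma(w,r)+Lw&=\div F,\qquad\div w=0\quad\text{in }\Omega,\label{O}\\
-\div\sigma(u,q)-Lu&=\div G,\qquad\div u=0\quad\text{in }\Omega.\label{Oadj}
\end{align}
The second is the first with $V$ replaced by $-V$. We attach to them the boundary fields
\begin{align*}
t(w,r,F)&=\big(\sigma(w,r)+F\big)n+(V\cdot n)w-(w\cdot n)\,\omega\times x,\\
t^*(u,q)&=\sigma(u,q)n-\big((\omega\times x)\cdot u\big)n .
\end{align*}

To apply Lemma \ref{whole} we extend the fields into the body. Suppose that \eqref{O} holds and that
\[
M:=\|w\|_{2,2,\Omega_\rho}+\|r\|_{1,2,\Omega_\rho}+\|F\|_{1,2,\Omega_\rho}<\infty.
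\]
Extend $w,r,F$ from $\Omega_\rho$ to $B_\rho$ by bounded Sobolev extension operators, keeping their names. Then
\begin{equation}\label{ext}
-\Delta w+Lw+\nabla r=\div F+h,\quad \div w=d\quad\text{in }\R^3,\qquad \|h\|_{2,\R^3}+\|d\|_{1,2,\R^3}\leq CM,
\end{equation}
where $h$ and $d$ are supported in $\cS$.

\begin{lemma}\label{reciprocity}
If $(w,r)$ and $(u,q)$ belong to $X\times W^{1,2}(\Omega)$ and solve \eqref{O} and \eqref{Oadj}, then
\begin{equation}\label{green}
\int_\Omega(F:\nabla u-G:\nabla w)\,dx=\int_{\pO}\Big[t(w,r,F)\cdot u-\big(t^*(u,q)+Gn\big)\cdot w\Big]\,d\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Extend all the fields as above. The tensors $A=\sigma(w,r)+F$ and $A'=\sigma(u,q)+G$ lie in $W^{1,2}(\R^3)$, and $Lw-\div A$ is an $L^2$ function supported in $\cS$. Hence $|Lw|_{-1}<\infty$ and
\begin{align*}
\langle Lw,u\rangle&=-\int_{\R^3}A:\nabla u\,dx+\int_\cS(Lw-\div A)\cdot u\,dx\\
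&=-\int_\Omega A:\nabla u\,dx+\int_{\pO}An\cdot u\,d\gamma+\int_\cS Lw\cdot u\,dx .
\end{align*}
In the same way $|Lu|_{-1}<\infty$ and
\[
\langle Lu,w\rangle=\int_\Omega A':\nabla w\,dx-\int_{\pO}A'n\cdot w\,d\gamma+\int_\cS Lu\cdot w\,dx .
\]
The sum of these two expressions is zero by Lemma \ref{whole}. By \eqref{skew}, the integrals over $\cS$ add up to $\int_{\pO}(V\cdot n)\,u\cdot w\,d\gamma$. In $\Omega$ we have $\sigma(w,r):\nabla u=\sigma(u,q):\nabla w$. This gives \eqref{green}, in which the last terms of $t$ and $t^*$ cancel each other.
\end{proof}

\begin{proposition}\label{dirichlet}
For $F\in W^{1,2}(\Omega)$ and $g\in W^{3/2,2}(\pO)$, system \eqref{O} has a unique solution $(w,r)\in X\times W^{1,2}(\Omega)$ with $w=g$ on $\pO$, and
\[
\|w\|_X+\|r\|_{1,2}\leq CE,\qquad E:=\|F\|_{1,2}+\|g\|_{\pO}.
\]
The same holds for \eqref{Oadj}.
\end{proposition}

\begin{proof}
Fix an interior point $x_1$ of $\cS$ and let $w_1=\nabla|x-x_1|^{-1}$. Then $Lw_1=-\nabla(V\cdot w_1)$ and $V\cdot w_1=V(x_1)\cdot w_1$. So $(w_1,V\cdot w_1)\in X\times W^{1,2}(\Omega)$ solves \eqref{O} with $F=0$, and it has nonzero flux. After subtracting a multiple of this solution, we may assume that $g$ has zero flux.

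Take $\widetilde g$ from (S1) and let $j>\rho$. By \eqref{skew}, $L$ is skew-symmetric on $W^{1,2}_0(\Omega_j)$. The Lax--Milgram theorem therefore gives a solenoidal $z_j\in W_0^{1,2}(\Omega_j)$ such that $\widetilde g+z_j$ is a weak solution of \eqref{O} in $\Omega_j$. Testing with $z_j$ gives
\[
\|\nabla z_j\|_{2,\Omega_j}\leq\|F\|_2+\|\nabla\widetilde g\|_2+C\|L\widetilde g\|_{6/5}\leq CE .
\]
A weak limit $w$ of $\widetilde g+z_j$ has trace $g$, satisfies $\|w\|_6+\|\nabla w\|_2\leq CE$, and solves \eqref{O} with a pressure $r$ given by de Rham's theorem. By (S2) we have $M\leq CE$ once $r$ is normalized to have mean zero in $\Omega_\rho$. Now \eqref{ext} and \eqref{allnorms} with $s=0$ give $\|w\|_X\leq CE$.

The divergence of \eqref{ext} reads $\Delta r=\div f_1$, where $f_1=\div F+h+\nabla d+d\,V$ satisfies $|f_1|_{-1}+|f_1|_0\leq CE$. Thus $r_1=\Delta^{-1}\div f_1$ satisfies $\|r_1\|_{1,2,\R^3}\leq CE$, and $\nabla(r-r_1)$ is harmonic. By \eqref{ext}, its norm in $L^2(B_j)$ is $O(j)$, because $\|Lw\|_{2,B_j}\leq Cj(\|w\|_{6,\R^3}+\|\nabla w\|_{2,\R^3})$. The mean value property then forces $\nabla(r-r_1)=0$. We replace $r$ by $r_1$, and existence is proved, for both systems.

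If $(w,r)$ is a solution with $F=0$ and $g=0$, take any $G\in W^{1,2}(\Omega)$ and a solution of \eqref{Oadj} with zero trace. Then \eqref{green} gives $\int_\Omega G:\nabla w\,dx=0$. Hence $w=0$ and $r=0$.
\end{proof}

\section{An $L^2$-estimate for flows with zero net force}\label{sec3}

The following estimate replaces all the information on pointwise decay.

\begin{proposition}\label{L2}
In Proposition \ref{dirichlet}, suppose that $F\in L^{6/5}(\Omega)$ and $\int_{\pO}t(w,r,F)\,d\gamma=0$. Then
\[
\|w\|_2\leq C\big(\|F\|_{1,2}+\|F\|_{6/5}+\|g\|_{\pO}\big).
\]
\end{proposition}

\begin{proof}
We use \eqref{ext}, where $M\leq CE$. We may assume that $\int x\,d(x)\,dx=0$. Indeed, fix a smooth function $\theta$ supported in the interior of $\cS$ with $\int\theta\,dx=1$. Adding $\theta a$ to the extension of $w$, with $a\in\R^3$, changes this moment by $-a$, and the required $a$ satisfies $|a|\leq CM$.

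The tensor $T=\sigma(w,r)+F+w\otimes V-(\omega\times x)\otimes w$ satisfies $Tn=t(w,r,F)$ on $\pO$ and
\[
\div T=-h+\nabla d-d\,\omega\times x .
\]
Integrate this identity over $\cS$. The left-hand side gives zero by hypothesis, and so do the last two terms on the right. Hence $\int h\,dx=0$. As $h$ is supported in $\cS$, we get $|\widehat h(\zeta)|\leq CM|\zeta|$. Since $|\zeta|^{-2}$ is integrable near the origin, it follows that $|h|_{-2}\leq CM$. Moreover,
\[
|\div F|_{-2}\leq|F|_{-1}\leq C(\|F\|_{6/5}+M),\qquad |d|_{-1}\leq C\|d\|_{6/5,\R^3}\leq CM .
\]
The assertion now follows from \eqref{allnorms} with $s=-2$.
\end{proof}

\section{The state system and the drag functional}\label{sec4}

We treat the two kinds of controls together. Each is described by a closed subspace $\cV$ of $W^{3/2,2}(\pO)$ and a field $P$ of nonnegative symmetric matrices on $\pO$.
\begin{itemize}
\item \emph{Localized controls:} $\cV=\{v_*\,;\ v_*=0\text{ on }\pO\setminus\Gamma\}$ and $P=\chi\mathbb I_3$. Here $\Gamma\subset\pO$ is open and nonempty, and $\chi\not\equiv0$ is a smooth nonnegative function supported in $\Gamma$.
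\item \emph{Tangential controls:} $\cV=\{v_*\,;\ v_*\cdot n=0\}$ and $P=\mathbb I_3-n\otimes n$.
\end{itemize}
For $R\in\cR$, let $(u_R,q_R)$ be the solution of \eqref{Oadj} with $G=0$ and trace $R$. We set
\[
s_R=\sigma(u_R,q_R)n,\qquad \cC=\{Ps_R\,;\ R\in\cR\},\qquad \beta(R,R')=\int_{\pO}t^*(u_R,q_R)\cdot Ps_{R'}\,d\gamma .
\]
The space of correctors $\cC$ is the space $\cC_\chi$, respectively $\cC_\tau$, of \cite{HST1,HST2}. Proposition \ref{dirichlet} and (S2) with $j=1$ give $\|Ps_R\|_{\pO}\leq C\|R\|$, so that $\cC\subset\cV$.

\begin{lemma}\label{gram}
There is $\varepsilon_0>0$ such that $\beta(R,R)\geq\varepsilon_0\|R\|^2$ for all $R\in\cR$ whenever $|\xi|,|\omega|\leq\varepsilon_0$.
\end{lemma}

\begin{proof}
Otherwise there are $(\xi_j,\omega_j)\to0$ and $R_j\to R$ with $\|R_j\|=1$ and $\beta_j(R_j,R_j)\leq1/j$. By Proposition \ref{dirichlet}, a subsequence of the corresponding solutions converges weakly in $X\times W^{1,2}(\Omega)$. The limit $(u,q)$ satisfies $\Delta u=\nabla q$ in $\Omega$ and $u=R$ on $\pO$. The trace operator $W^{1,2}(\Omega)\to L^2(\pO)$ is compact, so $s=\sigma(u,q)n$ satisfies $\int_{\pO}s\cdot Ps\,d\gamma\leq0$, that is, $Ps=0$. Extend $u$ by $R$ in $\cS$. Then $w=u-R\in W^{1,2}_{loc}(\R^3)$ is solenoidal, vanishes in $\cS$, and has $D(w)=D(u)$. We show that $R=0$, which is a contradiction.

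In the localized case, $s=0$ on $\pO\cap O$ for some ball $O$ centered on $\pO$. With $q$ extended by zero, $(w,q)$ solves the homogeneous Stokes system in the connected open set $\Omega\cup O$. There $w$ is biharmonic, hence analytic, and it vanishes on a nonempty open subset. So $R=u\in L^6(\Omega)$, and $R=0$.

In the tangential case, $w=0$ on $\pO$ implies that the trace of $\nabla w$ from $\Omega$ has the form $a\otimes n$, with $a\cdot n=\div w=0$. Thus $a=Ps=0$. Consequently $u\in W^{2,2}_{loc}(\R^3)$ and $\Delta u=1_\Omega\nabla q$. This is a solenoidal field in $L^2(\R^3)$, so it is orthogonal to the gradient of any $W^{1,2}(\R^3)$-extension of $q$. This means $\|\nabla q\|_2^2=0$. Hence $u\in L^6(\R^3)$ is harmonic, so $u=0$ and $R=0$.
\end{proof}

From now on $|\xi|,|\omega|\leq\varepsilon_0$. We equip $\cC$ with the norm $\|\cdot\|_{\pO}$ and introduce the Hilbert space
\[
Y=\{v\in W^{2,2}(\Omega)\,;\ \div v=0\}\times W^{1,2}(\Omega)\times\cC .
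\]

\begin{proposition}\label{linear}
For $F\in W^{1,2}(\Omega)$ and $g\in W^{3/2,2}(\pO)$, there is a unique triple $\cT(F,g)=(w,r,e)$ in $X\times W^{1,2}(\Omega)\times\cC$ that satisfies \eqref{O} and
\[
w=g+e\quad\text{on }\pO,\qquad t(w,r,F)\perp\cR .
\]
Its norm in this space is at most $C(\|F\|_{1,2}+\|g\|_{\pO})$. If also $F\in L^{6/5}(\Omega)$, then
\begin{equation}\label{Tbound}
\|\cT(F,g)\|_Y\leq C\big(\|F\|_{1,2}+\|F\|_{6/5}+\|g\|_{\pO}\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $e=Ps_{R'}$ and let $(w,r)$ solve \eqref{O} with trace $g+e$. By \eqref{green} with $u=u_R$, the condition $t(w,r,F)\perp\cR$ is equivalent to
\[
\beta(R,R')=-\int_\Omega F:\nabla u_R\,dx-\int_{\pO}t^*(u_R,q_R)\cdot g\,d\gamma\qquad\forall R\in\cR .
\]
By Lemma \ref{gram} this has a unique solution $R'$, and $\|R'\|\leq C(\|F\|_2+\|g\|_{\pO})$. The estimates follow from Propositions \ref{dirichlet} and \ref{L2}, since $\cR$ contains the constant fields.
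\end{proof}

Given $v_*\in\cV$, the \emph{state system} is \eqref{ns1}--\eqref{ns4} with
\[
b=v_*+c,\qquad c\in\cC,
\]
for the unknown $y=(v,p,c)$. Let us express it by means of $\cT$. If $v=V+b$ on $\pO$, then
\[
t(v,p,-v\otimes v)=\sigma(v,p)n-(b\cdot n)(b+V+\omega\times x)-(V\cdot n)\,\omega\times x .
\]
The divergence theorem in $\cS$ and $\int_\cS x\,dx=0$ give
\begin{gather*}
\int_{\pO}(V\cdot n)\,\omega\times x\,d\gamma=-\int_\cS\omega\times V\,dx=m\,\xi\times\omega,\\
\int_{\pO}(V\cdot n)\,x\times(\omega\times x)\,d\gamma=-\int_\cS(\omega\cdot x)\,x\times\omega\,dx=(I\omega)\times\omega .
\end{gather*}
So \eqref{ns3}--\eqref{ns4} say exactly that $t(v,p,-v\otimes v)\perp\cR$. For $y\in X\times W^{1,2}(\Omega)\times\cC$ with $v\otimes v\in W^{1,2}(\Omega)$, the state system is therefore equivalent to
\begin{equation}\label{fix}
y=\cT(-v\otimes v,\,V+v_*).
\end{equation}

\begin{theorem}\label{state}
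There are $\kappa_1,\delta,C_0>0$ such that the following holds if $|\xi|,|\omega|,\|v_*\|_{\pO}<\kappa_1$.
\begin{enumerate}
\item The state system has a solution $y=(v,p,c)\in Y$, called the state of $v_*$, with
\[
\|y\|_Y\leq2C_0\big(|\xi|+|\omega|+\|v_*\|_{\pO}\big)<\delta .
\]
\item It is the only solution in $X\times W^{1,2}(\Omega)\times\cC$ such that
\begin{equation}\label{class}
\|v\|_{2,2}\leq\delta\qquad\text{or}\qquad\big\|(1+|x-x_0|)v\big\|_\infty+\|\nabla v\|_2\leq\delta\ \text{ for some }x_0\in\R^3 .
\end{equation}
\item Its drag is
\begin{equation}\label{energy}
J(v_*):=W(v,p)=2\|D(v)\|_2^2+\frac12\int_{\pO}(b\cdot n)|v|^2\,d\gamma .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with uniqueness. Either condition in \eqref{class} implies, for all $w\in X$,
\[
\|v\otimes w\|_{1,2}\leq\big\||v||w|\big\|_2+\|\nabla v\|_2\|w\|_\infty+\|v\|_\infty\|\nabla w\|_2\leq C\delta\|w\|_X .
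\]
In the second case we have used Hardy's inequality with pole $x_0$ for an extension of $w$ to $\R^3$. If $y$ and $y'$ are two such solutions and $w=v'-v$, then $y'-y=\cT(-w\otimes v'-v\otimes w,0)$. So $\|w\|_X\leq C\delta\|w\|_X$ by Proposition \ref{linear}. We fix $\delta$ with $C\delta<1$. Then $w=0$, and hence $y'=y$.

For existence, put $\varepsilon=|\xi|+|\omega|+\|v_*\|_{\pO}$. Since $\|v\otimes v'\|_{6/5}\leq\|v\|_2\|v'\|_3$, estimate \eqref{Tbound} gives a constant $C_0$ such that
\begin{equation}\label{bilinear}
\|\cT(v\otimes v',0)\|_Y\leq C_0\|v\|_{2,2}\|v'\|_{2,2},\qquad\|\cT(0,V+v_*)\|_Y\leq C_0\varepsilon .
\end{equation}
Choose $\kappa_1\leq\varepsilon_0$ so small that $4C_0^2\varepsilon<1$ and $2C_0\varepsilon<\delta$. Then the right-hand side of \eqref{fix} maps the ball $\|y\|_Y\leq2C_0\varepsilon$ into itself and is a contraction there.

Finally, $Lv\in L^2(\Omega)$ by the equation. By \eqref{skew} and the cut-off argument in the proof of Lemma \ref{whole}, we have $\int_\Omega Lv\cdot v\,dx=-\frac12\int_{\pO}(V\cdot n)|v|^2d\gamma$. Multiplying \eqref{ns1} by $v$ and integrating by parts now gives \eqref{energy}.
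\end{proof}

For $0<\kappa<\kappa_1$, the optimal control problem is
\begin{equation}\label{problem}
\text{minimize } J(v_*)\ \text{ over }\ \cV^\kappa=\{v_*\in\cV\,;\ \|v_*\|_{\pO}\leq\kappa\}.
\end{equation}

\begin{remark}
The state of \cite[Theorem 4.1]{HST2} belongs to $Y$ and satisfies $\|\varpi v\|_\infty+\|\nabla v\|_2\leq C\varepsilon$. The weight obeys $\varpi(x)\geq1+|x-x_0|$, where $x_0=\omega\times\xi/|\omega|^2$, or $x_0=0$ if $\omega=0$. For small data that state therefore satisfies the second condition in \eqref{class} and coincides with ours. Thus \eqref{problem} is the problem studied in \cite{HST2}.

The bound on $\varpi v$, and differentiability in the corresponding norm, are intermediate steps in \cite{HST2} which we neither use nor reprove. In fact, the constant in that bound has to depend on $|x_0|$. To see this, take tangential controls, fix a small $\xi\neq0$, and let $\omega\to0$ with $\omega\cdot\xi=0$. Then $|x_0|\to\infty$, while $|v|\geq|V\cdot n|\to|\xi|$ at a boundary point where $n$ is parallel to $\xi$. Our constants are free of this dependence.
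\end{remark}

\section{Existence of minimizers}\label{sec5}

\begin{theorem}
If $|\xi|,|\omega|<\kappa_1$ and $0<\kappa<\kappa_1$, then problem \eqref{problem} has a solution.
\end{theorem}

\begin{proof}
Take a minimizing sequence $v_{*j}$ with states $y_j$. Along a subsequence, $v_{*j}\rightharpoonup v_*\in\cV^\kappa$ and $y_j\rightharpoonup y$ in $Y$. By compactness, $v_j\to v$ uniformly on bounded subsets of $\overline\Omega$, and $\sigma(v_j,p_j)n\to\sigma(v,p)n$ in $L^2(\pO)$. We can thus pass to the limit in \eqref{ns1}--\eqref{drag}. Since $\|v\|_{2,2}\leq\delta$, the limit $y$ is the state of $v_*$, and $J(v_*)=\lim J(v_{*j})$.
\end{proof}

\section{Smoothness of the control-to-state mapping}\label{sec6}

\begin{theorem}\label{smooth}
Let $|\xi|,|\omega|<\kappa_1$. The mapping $v_*\mapsto y$ is of class $C^\infty$ from $\{v_*\in\cV;\ \|v_*\|_{\pO}<\kappa_1\}$ to $Y$. Its derivative $(z,r,e)$ in a direction $g\in\cV$ satisfies
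\begin{equation}\label{linearized}
(z,r,e)=\cT(-z\otimes v-v\otimes z,\,g).
\end{equation}
\end{theorem}

\begin{proof}
The map $(y,v_*)\mapsto y-\cT(-v\otimes v,V+v_*)$ is a continuous polynomial from $Y\times\cV$ to $Y$. By \eqref{bilinear}, its derivative with respect to $y$ at a state differs from the identity by an operator of norm at most $2C_0\|y\|_Y\leq4C_0^2\varepsilon<1$. The implicit function theorem gives a smooth local branch of solutions. These are the states, by the uniqueness in Theorem \ref{state}. Differentiating \eqref{fix} gives \eqref{linearized}.
\end{proof}

\section{First order conditions for an optimal control}\label{sec7}

\subsection{The adjoint system}

Let $(v,p,c)$ be the state of $v_*$, and recall that $b=v_*+c$ and $v=V+b$ on $\pO$. The adjoint system of \cite{HST2} is
\begin{gather}
-\div\sigma(u-v,q-p)-v\cdot\nabla u-(\nabla u)^\top v+V\cdot\nabla u-\omega\times u=0,\qquad\div u=0\quad\text{in }\Omega,\label{adj1}\\
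u|_{\pO}\in\cR,\qquad\lim_{|x|\to\infty}u(x)=0,\qquad\Lambda\perp\cC,\label{adj2}
\end{gather}
where
\begin{equation}\label{Lambda}
\Lambda=\sigma(v-u,p-q)n+\tfrac14|v|^2n+\tfrac12(b\cdot n)v+\big((\omega\times x)\cdot u\big)n .
\end{equation}
For tangential controls $b\cdot n=0$, so the last three terms of $\Lambda$ are orthogonal to $\cV\supset\cC$. The last condition in \eqref{adj2} then reduces to $\sigma(v-u,p-q)n\perp\cC$.

\begin{theorem}\label{adjoint}
There is $\kappa_0\in(0,\kappa_1)$ such that, if $|\xi|,|\omega|,\|v_*\|_{\pO}\leq\kappa_0$, then \eqref{adj1}--\eqref{adj2} has a unique solution $(u,q)\in X\times W^{1,2}(\Omega)$. It satisfies $V\cdot\nabla u-\omega\times u\in L^2(\Omega)$.
\end{theorem}

\begin{proof}
For $u\in X$, extend $f=v\cdot\nabla u+(\nabla u)^\top v$ by zero and set $N(u)=\nabla\Delta^{-1}f$. Then $\div N(u)=f$ and
\begin{equation}\label{N}
\|N(u)\|_{1,2}\leq C(\|f\|_{6/5}+\|f\|_2)\leq C(\|v\|_3+\|v\|_\infty)\|\nabla u\|_2\leq C\kappa_0\|u\|_X .
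\end{equation}
We have $\Lambda=\lambda-t^*(u,q)$, where $\lambda=\sigma(v,p)n+\frac14|v|^2n+\frac12(b\cdot n)v$ does not depend on $(u,q)$. So the adjoint system is \eqref{Oadj} with $G=N(u)-\sigma(v,p)$, together with
\begin{equation}\label{adjbc}
u|_{\pO}\in\cR,\qquad t^*(u,q)-\lambda\perp\cC .
\end{equation}

Consider \eqref{Oadj}, \eqref{adjbc} with arbitrary given data $G\in W^{1,2}(\Omega)$ and $\lambda\in L^2(\pO)$. Let $(u^G,q^G)$ solve \eqref{Oadj} with zero trace. The solutions with trace in $\cR$ are the pairs $(u^G+u_R,q^G+q_R)$, and the orthogonality condition reads
\[
\beta(R,R')=\int_{\pO}\big(\lambda-t^*(u^G,q^G)\big)\cdot Ps_{R'}\,d\gamma\qquad\forall R'\in\cR .
\]
By Lemma \ref{gram} there is exactly one solution. It is linear in the data, and $\|u\|_X\leq C(\|G\|_{1,2}+\|\lambda\|_{2,\pO})$.

In view of \eqref{N}, the adjoint system is thus the fixed point equation of a contraction on $X$ when $\kappa_0$ is small. The last assertion follows from \eqref{adj1}.
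\end{proof}

\subsection{The optimality condition}

\begin{theorem}\label{main}
Let $\Omega$ be of class $C^3$, and let $|\xi|,|\omega|\leq\kappa_0$ and $0<\kappa\leq\kappa_0$. Let $\widehat v_*$ be a solution of \eqref{problem}, with state $(\widehat v,\widehat p,\widehat c\,)$ and adjoint state $(\widehat u,\widehat q\,)$, and put $\widehat b=\widehat v_*+\widehat c$. For localized controls, every $v_*\in\cV^\kappa$ satisfies
\begin{multline}\label{opt1}
\int_{\pO}\sigma(\widehat v-\widehat u,\widehat p-\widehat q\,)n\cdot(v_*-\widehat v_*)\,d\gamma
+\frac14\int_{\pO}\big((v_*-\widehat v_*)\cdot n\big)\,|V+\widehat b\,|^2\,d\gamma\\
+\frac12\int_{\pO}(\widehat b\cdot n)\,(V+\widehat b\,)\cdot(v_*-\widehat v_*)\,d\gamma
+\int_{\pO}\big((v_*-\widehat v_*)\cdot n\big)\,(\omega\times x)\cdot\widehat u\,d\gamma\geq0 .
\end{multline}
For tangential controls, every $v_*\in\cV^\kappa$ satisfies
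\begin{equation}\label{opt2}
\int_{\pO}\sigma(\widehat v-\widehat u,\widehat p-\widehat q\,)n\cdot(v_*-\widehat v_*)\,d\gamma\geq0 .
\end{equation}
\end{theorem}

\begin{proof}
We omit the hats on the state and the adjoint state. Let $g\in\cV$, and let $(z,r,e)\in Y$ be the derivative of the state at $\widehat v_*$ in the direction $g$, given by Theorem \ref{smooth}. On $\pO$, both $v$ and $b$ have derivative $z=g+e$. Hence \eqref{energy} gives
\begin{equation}\label{dJ}
\frac12J'(\widehat v_*)g=2\int_\Omega D(v):D(z)\,dx+\int_{\pO}\Big[\frac14|v|^2n+\frac12(b\cdot n)v\Big]\cdot z\,d\gamma .
\end{equation}

We apply \eqref{green} to $(z,r)$ and $(u,q)$, with $F=-z\otimes v-v\otimes z$ and $G=N(u)-\sigma(v,p)$. The term containing $t$ vanishes, because $t(z,r,F)\perp\cR$ and $u|_{\pO}\in\cR$. Since $z$ and $G$ belong to $W^{1,2}(\Omega)$, we may integrate $G:\nabla z$ by parts, and we find
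\[
\int_\Omega(F:\nabla u+z\cdot\div G)\,dx=-\int_{\pO}t^*(u,q)\cdot z\,d\gamma .
\]
Now $F:\nabla u=-z\cdot\big(v\cdot\nabla u+(\nabla u)^\top v\big)=-z\cdot\div N(u)$, so the integrand on the left equals $-z\cdot\div\sigma(v,p)$. One more integration by parts yields
\[
2\int_\Omega D(v):D(z)\,dx=\int_{\pO}\big(\sigma(v,p)n-t^*(u,q)\big)\cdot z\,d\gamma .
\]
We insert this in \eqref{dJ} and use $e\in\cC$ and $\Lambda\perp\cC$ to obtain
\[
\frac12J'(\widehat v_*)g=\int_{\pO}\Lambda\cdot(g+e)\,d\gamma=\int_{\pO}\Lambda\cdot g\,d\gamma .
\]
Since $\widehat v_*$ minimizes $J$ on the convex set $\cV^\kappa$, this quantity is nonnegative for $g=v_*-\widehat v_*$. By \eqref{Lambda}, this is \eqref{opt1}. For tangential controls the last three integrals in \eqref{opt1} vanish, which leaves \eqref{opt2}.
\end{proof}

If $\|\widehat v_*\|_{\pO}<\kappa$, then every direction $g\in\cV$ is admissible, and the conditions become $\Lambda\perp\cV$.

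\end{document}
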